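\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\calclayout
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\title{Totally odd multiple zeta values modulo two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32, 17B01, 13A50.}
\keywords{Multiple zeta values, Broadhurst--Kreimer conjecture, Ihara action, period polynomials, modular invariants.}
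\begin{document}
\begin{abstract}
Brown's totally odd version of the Broadhurst--Kreimer conjecture predicts the rank of an explicit integer matrix in every weight and depth.
We determine the kernel and the rank of this matrix modulo $2$ and modulo $3$, for all weights and depths.
The proof rests on a transport relation which turns the Ihara action into right multiplication modulo period polynomials.
As a consequence, we obtain a lower bound for the dimension of the space of totally odd depth-graded motivic multiple zeta values in every weight and depth.
The exponential growth rate of this bound exceeds $1.298$, and the conjectured rate is about $1.308$.
The conjecture itself remains open.
\end{abstract}
\maketitle

\section{Introduction}
Brown \cite{Br2} proposed a \emph{totally odd} version of the Broadhurst--Kreimer conjecture \cite{BK}, which reads
\begin{equation}\label{eq:conj}
\sum_{N,r\geq0}d_{N,r}s^Nt^r\stackrel{?}{=}
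\left(1-\frac{s^3}{1-s^2}\,t+\frac{s^{12}}{(1-s^4)(1-s^6)}\,t^2\right)^{-1}.
\end{equation}
Here, an index $\bk=(k_1,\dots,k_r)$ is called totally odd if all $k_i$ are odd and at least $3$.
Its weight is $k_1+\cdots+k_r$ and its depth is $r$.
We write $\cA$ for the algebra of motivic multiple zeta values modulo $\zeta^{\mathfrak m}(2)$, and $\zeta_{\fD}(\bk)$ for the class of $\zeta^{\mathfrak m}(\bk)$ in the depth-graded quotient $\gr^{\fD}_r\cA$.
The number $d_{N,r}$ is the dimension of the span of the $\zeta_{\fD}(\bk)$ with $\bk$ totally odd of weight $N$ and depth $r$.

In the same paper, Brown derived from the motivic coaction a square integer matrix $C_{N,r}$ whose rank is at most $d_{N,r}$, and he conjectured that these ranks also have the generating series \eqref{eq:conj}.
The case of depth two is governed by period polynomials of cusp forms \cite{GKZ,BS}.
Larger depths were studied by Goncharov \cite{G}, Tasaka \cite{T}, Ma and Tasaka \cite{MT}, Li \cite{L}, and Dietze, Manai, N\"obel and Wagner \cite{DMNW}.
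Their results on the rank are restricted to small depth, or are upper bounds, or are conditional.

Our aim is a lower bound which holds for all $N$ and $r$ and remains strong when $r$ is proportional to $N$, which is the range containing almost all indices.
We do not prove \eqref{eq:conj}.
We solve the rank problem completely in characteristics $2$ and $3$, and the answer in characteristic $3$ turns out to be close to \eqref{eq:conj}.

The argument moves the letters of a word one at a time from one side of an expression to the other.
We take this pattern, and the terms \emph{connector} and \emph{transport relation}, from Seki and Yamamoto \cite{SY}.
Reduction of the coaction modulo a small prime goes back to Deligne \cite{D} and Brown \cite{Br1}.
A map which turns the Ihara bracket into an ordinary bracket in characteristic $2$ also occurs in Willwacher's account \cite[Lemma~4.2]{W} of OpenAI's proof of the Deligne--Drinfeld conjecture.
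That map is different from ours and concerns the Lie algebra before passing to the depth grading.

We now recall the matrix.
Over a commutative ring $K$, we equip $\cP\coloneqq\bigoplus_{r\geq0}K[x_1,\dots,x_r]$ with the concatenation product
\[
(u\otimes v)(x_1,\dots,x_{r+r'})\coloneqq u(x_1,\dots,x_r)\,v(x_{r+1},\dots,x_{r+r'}).
\]
Thus $\cP$ is the free associative algebra on the letters $z_k\coloneqq x_1^{k-1}\in K[x_1]$ ($k\geq1$).
We put $z_{\bk}\coloneqq z_{k_1}\otimes\cdots\otimes z_{k_r}$ and denote the empty word by $\mathbf 1$.
Let $T=\bigoplus_rT_r$ be the subalgebra generated by $z_3,z_5,z_7,\dots$, so that
\[
T_r=x_1^2\cdots x_r^2\,K[x_1^2,\dots,x_r^2].
\]
Let $\pi\colon\cP\to T$ be the algebra homomorphism which fixes these letters and kills the others.
For $f\in T_1$, let $D_f$ be the derivation of $\cP$ given on $h\in K[x_1]$ by
\[
(D_fh)(x_1,x_2)\coloneqq f(x_2-x_1)\bigl(h(x_1)-h(x_2)\bigr).
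\]
The \emph{linearized Ihara action} of $f$ on $w\in\cP$ is $f\circ w\coloneqq f\otimes w+D_fw$.
We define a linear map $C\colon T\to T$ by
\[
C(z_{\bmm})\coloneqq\pi\bigl(z_{m_1}\circ(z_{m_2}\circ\cdots\circ(z_{m_r}\circ\mathbf 1)\cdots)\bigr)=\sum_{\bk}c(\bmm;\bk)z_{\bk}.
\]
For $K=\bZ$, this gives $C_{N,r}\coloneqq(c(\bmm;\bk))_{\bmm,\bk}$, where $\bmm$ and $\bk$ run over the totally odd indices of weight $N$ and depth $r$.

We use two facts from \cite[\S\S6 and 10]{Br2} (see also \cite[\S2]{T}).
First, the depth-graded motivic Lie algebra acts on $\cP$ for $K=\bQ$, and its depth one element $\overline{\sigma}_k$ acts as $w\mapsto z_k\circ w$.
Second, for each $\bmm$ there is a linear form on $\gr^{\fD}_r\cA$ which sends each $\zeta_{\fD}(\bk)$ to $c(\bmm;\bk)$.
The second fact gives
\begin{equation}\label{eq:motivic}
d_{N,r}\geq\rank_{\bQ}C_{N,r}.
\end{equation}

We call a totally odd index $\bk$ \emph{$p$-reduced} if
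\[
k_i<p\,k_{i+1}\qquad(1\leq i<r),
\]
and we let $a_p(N,r)$ be the number of $p$-reduced indices of weight $N$ and depth $r$.

\begin{theorem}[Rank modulo $2$ and $3$]\label{thm:rank}
Let $p\in\{2,3\}$.
For all $N$ and $r$, the rows of $C_{N,r}$ with $p$-reduced index form a basis of the row space over $\bF_p$.
In particular,
\[
\rank_{\bF_p}C_{N,r}=a_p(N,r).
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:main}
For all $N$ and $r$, we have
\[
d_{N,r}\geq\rank_{\bQ}C_{N,r}\geq a_3(N,r),
\]
where
\begin{equation}\label{eq:series}
\sum_{N,r\geq0}a_3(N,r)s^Nt^r=\left(\sum_{r\geq0}(-t)^r\prod_{i=1}^r\frac{s^{3^i}}{1-s^{3^i-1}}\right)^{-1}.
\end{equation}
Consequently,
\[
\limsup_{N\to\infty}\Bigl(\sum_rd_{N,r}\Bigr)^{1/N}>1.298.
\]
\end{theorem}

The series inverted in \eqref{eq:series} begins with
\[
1-\frac{s^3}{1-s^2}\,t+\left(\frac{s^{12}}{(1-s^4)(1-s^6)}+\frac{s^{14}}{(1-s^6)(1-s^8)}\right)t^2,
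\]
and its remaining terms are divisible by $s^{39}t^3$.
The growth rate predicted by \eqref{eq:conj} is about $1.308$, and that of all motivic multiple zeta values is about $1.325$.
We know of no earlier lower bound for $d_{N,r}$ of comparable growth.

Theorem~\ref{thm:rank} also produces free subalgebras in characteristic zero.

\begin{corollary}\label{cor:free}
For every odd $m\geq3$, the elements $\overline{\sigma}_m,\overline{\sigma}_{m+2},\dots,\overline{\sigma}_{3m-2}$ freely generate a Lie subalgebra of the depth-graded motivic Lie algebra.
\end{corollary}

For $m=3$ the list cannot be extended by $\overline{\sigma}_{3m}$, because of the Ihara--Takao relation $\{\overline{\sigma}_3,\overline{\sigma}_9\}=3\{\overline{\sigma}_5,\overline{\sigma}_7\}$.

\section{Period polynomials, a connector, and a transport relation}
Unless stated otherwise, $p\in\{2,3\}$ and $K=\bF_p$ from here on.
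Since $\bF_p^{\times}\subset\{\pm1\}$, an even power of a non-zero linear form over $\bF_p$ depends only on the line which the form spans.
We may therefore substitute lines for the variables of an element of $T$.

\begin{definition}[Period polynomials modulo $p$]
Let $W$ be the space of all $P\in T_2$ satisfying
\begin{equation}\label{eq:period}
P(x,y)+P(y,x)=0,\qquad P(x,y)+P(y,x+y)+P(x+y,x)=0.
\end{equation}
Let $I$ be the two-sided ideal of $T$ generated by $W$.
\end{definition}

Over $\bQ$, these equations define the restricted even period polynomials of cusp forms.
They have additional solutions modulo $p$.

\begin{definition}[Connector]
For $f\in T_1$, we put $B_f\coloneqq\pi\bigl(f(x_1+x_2)\bigr)\in T_2$.
Explicitly,
\[
B_f(x,y)=\sum_{0<j<a}\binom{2a}{2j}x^{2j}y^{2a-2j}\qquad\text{if }f(x)=x^{2a}.
\]
\end{definition}

\begin{lemma}\label{lem:connector}
For $f,h\in T_1$, the polynomial $B_f(x,y)\bigl(h(x)-h(y)\bigr)$ belongs to $W$.
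\end{lemma}
\begin{proof}
For $p=3$, we have
\[
2B_f(x,y)=f(x+y)+f(x-y)-2f(x)-2f(y).
\]
For $p=2$, all exponents in $f(x+y)$ are even, so $B_f(x,y)=f(x+y)-f(x)-f(y)$.
In both cases,
\[
B_f=-\sum_{\ell}f(\ell),
\]
where $\ell$ runs over the $p+1$ lines in $\bF_px+\bF_py$.
Hence $B_f$ is invariant under $\mathrm{GL}_2(\bF_p)$.
The polynomial $h(x)-h(y)$ satisfies \eqref{eq:period}, and so does its product with an invariant.
This product lies in $T_2$ because $B_f$ does.
\end{proof}

For $u,v\in T$, we define
\[
Z(u;v)\coloneqq C(u)\otimes v\bmod I\ \in T/I.
\]

\begin{theorem}[Transport relation]\label{thm:transport}
For $f\in T_1$ and $u,v\in T$, we have
\[
Z(f\otimes u;v)=Z(u;f\otimes v).
\]
\end{theorem}
\begin{proof}
It is enough to prove
\begin{equation}\label{eq:key}
\pi(f\circ w)\equiv\pi(w)\otimes f\pmod I\qquad(w\in\cP).
\end{equation}
We have $D_fz_1=0$.
If $k$ is even, then every monomial of $D_fz_k$ has odd degree.
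Thus $D_f$ preserves the ideal $\ker\pi$, and we may assume $w\in T$.

Let $h\in T_1$.
The part of $f(x_2-x_1)$ in which both exponents are even is $f(x_1)+f(x_2)+B_f(x_1,x_2)$.
When we multiply it by $h(x_1)-h(x_2)$, the projection $\pi$ kills $f(x_1)h(x_1)$ and $f(x_2)h(x_2)$ and keeps the other terms.
Therefore
\[
\pi(D_fh)=h\otimes f-f\otimes h+B_f(x_1,x_2)\bigl(h(x_1)-h(x_2)\bigr).
\]
By Lemma~\ref{lem:connector}, the two derivations $w\mapsto\pi(D_fw)$ and $w\mapsto w\otimes f-f\otimes w$ of $T$ agree modulo $I$ on $T_1$.
Hence they agree modulo $I$ on $T$.
Adding $f\otimes w$ to both gives \eqref{eq:key}.
\end{proof}

Let $\rho$ be the linear map which reverses each word of $T$.
It acts on $W$ as $-1$, so $\rho(I)=I$.

\begin{corollary}\label{cor:reverse}
For every $u\in T$, we have $C(u)\equiv\rho(u)\pmod I$.
\end{corollary}
\begin{proof}
We apply Theorem~\ref{thm:transport} once for each letter:
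\[
Z(z_{m_1}\otimes\cdots\otimes z_{m_r};\mathbf 1)
=Z(z_{m_2}\otimes\cdots\otimes z_{m_r};z_{m_1})
=\cdots
=Z(\mathbf 1;z_{m_r}\otimes\cdots\otimes z_{m_1}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:kernel}
The kernel of $C\colon T\to T$ is $I$.
\end{proposition}
\begin{proof}
Corollary~\ref{cor:reverse} gives $\ker C\subset I$.
The reverse inclusion is the usual period polynomial relation (see \cite{Br2}), and we check that it holds in characteristic $p$.
Let $P=\sum_if_i\otimes g_i\in W$ with $f_i,g_i\in T_1$.
It suffices to show that $\sum_if_i\circ(g_i\circ w)=0$ for all $w\in\cP$.
This sum equals
\[
\Bigl(\sum_if_i\circ g_i\Bigr)\otimes w+\sum_i\bigl(f_i\otimes D_{g_i}w+g_i\otimes D_{f_i}w\bigr)+\Delta w,\qquad\Delta\coloneqq\sum_iD_{f_i}D_{g_i}.
\]
The first term vanishes, since
\[
\sum_if_i\circ g_i=P(x_1,x_2)+P(x_2-x_1,x_1)-P(x_2-x_1,x_2)=0
\]
by \eqref{eq:period} with $(x,y)=(x_2-x_1,x_1)$.
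The second term vanishes by the antisymmetry of $P$.
For the same reason, $\Delta$ is a derivation.
For $h\in K[x_1]$, put $h_j=h(x_j)$, $a=x_2-x_1$ and $b=x_3-x_2$.
Then
\begin{align*}
\Delta h&=P(a,a+b)(h_1-h_3)-P(a,b)(h_2-h_3)\\
&\qquad+P(b,a)(h_1-h_2)-P(b,a+b)(h_1-h_3)\\
&=-(h_1-h_3)\bigl(P(a,b)+P(b,a+b)+P(a+b,a)\bigr)=0.
\end{align*}
Hence $\Delta=0$.
\end{proof}

\section{Consequences for the rank}
It remains to find a basis of $T/I$.
We order the monomials of each fixed weight and depth lexicographically, with $x_1>x_2>\cdots$.
This order is compatible with concatenation.
We call a pair $(n_1,n_2)$ of positive even integers \emph{steep} if $n_1>pn_2$.
For odd $k,l\geq3$ and $p\in\{2,3\}$, the pair $(k-1,l-1)$ is steep exactly when $k\geq pl$.
Thus $\bk$ is $p$-reduced if and only if no two consecutive exponents of $z_{\bk}$ form a steep pair.

\begin{lemma}\label{lem:leading}
If $x^{n_1}y^{n_2}$ is the leading monomial of a non-zero homogeneous element $P(x,y)$ of $W$, then $(n_1,n_2)$ is steep.
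\end{lemma}
\begin{proof}
Any three distinct lines in $\bF_px+\bF_py$ have generators of the form $u,v,u+v$.
By \eqref{eq:period}, we therefore have $P(\ell,\ell'')-P(\ell',\ell'')=P(\ell,\ell')$ for distinct lines $\ell,\ell',\ell''$.
Put
\[
\phi_x\coloneqq\sum_{c\in\bF_p}P(x,y+cx),\qquad\phi_y\coloneqq\sum_{c\in\bF_p}P(y,x+cy).
\]
In $\phi_x-\phi_y$, the terms with $c=0$ contribute $2P(x,y)$, and each of the other $p-1$ lines contributes $P(x,y)$.
Hence
\[
\phi_x-\phi_y=(p+1)P=P.
\]

Write $n=n_2$.
This is the order of vanishing of $P$ along $y=0$, and by antisymmetry also along $x=0$.
The quotient $P(y,x+cy)/y^n$ is independent of $c$ at $y=0$, so $y^{n+1}$ divides $\phi_y$.
In the same way, $x^{n+1}$ divides $\phi_x$.
It follows that $\phi_x=P+\phi_y$ is non-zero and divisible by $y^n$.
Since $\phi_x$ is invariant under $y\mapsto y+x$, it is divisible by
\[
x^{n+1}\prod_{c\in\bF_p}(y+cx)^n.
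\]
Comparing degrees, we obtain $n_1+n>(p+1)n$.
\end{proof}

\begin{lemma}\label{lem:existence}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item\label{item:two} If $(n_1,n_2)$ is steep, then $x_1^{n_1}x_2^{n_2}$ is the leading monomial of a homogeneous element of $W$.
\item\label{item:three} If $(n_1,n_2)$ and $(n_2,n_3)$ are steep, then $x_1^{n_1}x_2^{n_2}x_3^{n_3}$ is the leading monomial of a homogeneous element of $(W\otimes T_1)\cap(T_1\otimes W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=2$ in case \eqref{item:two} and $r=3$ in case \eqref{item:three}.
Define even integers $e_1>\cdots>e_r\geq2$ by
\[
e_r=n_r,\qquad e_i-e_{i+1}=n_i-pn_{i+1},
\]
and put
\begin{align*}
F(x_1,\dots,x_r)&\coloneqq\prod_{i=1}^r\ \prod_{c_1,\dots,c_{i-1}\in\bF_p}(c_1x_1+\cdots+c_{i-1}x_{i-1}+x_i)^{e_i},\\
A(x_1,\dots,x_r)&\coloneqq\sum_{\tau\in\mathfrak S_r}\sgn(\tau)F(x_{\tau(1)},\dots,x_{\tau(r)}).
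\end{align*}
Let $(y_1,\dots,y_r)$ be a basis of the space of linear forms.
Then $F(y_1,\dots,y_r)$ is the product of $\ell^{e_{i(\ell)}}$ over all lines $\ell$, where $i(\ell)$ is the least $i$ with $\ell\subset\langle y_1,\dots,y_i\rangle$.
Hence it depends only on the flag defined by the basis.
All exponents in $F$ are even: for $p=3$ because $F$ is invariant under sign changes, and for $p=2$ because $F$ is a square.
Since $x_1^2\cdots x_r^2$ divides $F$, we have $A\in T_r$.

Let $(u,v)$ be a basis of $\langle x_1,x_2\rangle$.
The flags defined by $(u,v)$, $(u,v,x_3)$, $(u,x_3,v)$ and $(x_3,u,v)$ do not depend on $v$.
We pair the terms of $A$ which differ by exchanging the first two variables.
This shows that $A(u,v)$, or $A(u,v,x_3)$, has the form $G(u)-G(v)$ for a function $G$ on the lines of $\langle x_1,x_2\rangle$.
Thus $A$ satisfies \eqref{eq:period} in its first two variables.
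For $r=2$, this means $A\in W$.
For $r=3$, it means $A\in W\otimes T_1$, and the cyclic symmetry of $A$ gives $A\in T_1\otimes W$ as well.

We now compare the leading monomials of the terms of $A$, all of which have the same degree.
The leading monomial of a product of linear forms is the product of their leading variables.
For $r=2$, the exponent of $x_2$ in the leading monomial is $e_2$ for $F(x_1,x_2)$ and $e_1$ for $F(x_2,x_1)$.
So the leading monomial of $A$ is that of $F(x_1,x_2)$, with exponents
\[
\bigl(e_1+(p-1)e_2,\ e_2\bigr)=(n_1,n_2).
\]

For $r=3$, suppose that $x_2$ and $x_3$ occupy the positions $i<j$, in either order, among the arguments of $F$.
The plane $\langle x_2,x_3\rangle$ then contains one line with exponent $e_i$ and $p$ lines with exponent $e_j$.
The exponents of $x_2$ and $x_3$ in the leading monomial therefore add up to $e_i+pe_j$.
This sum is minimal only for $(i,j)=(2,3)$.
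In the two remaining terms, the exponent of $x_3$ is $e_3$ for $F(x_1,x_2,x_3)$ and $e_2$ for $F(x_1,x_3,x_2)$.
So the leading monomial of $A$ is that of $F(x_1,x_2,x_3)$, with exponents
\[
\bigl(e_1+(p-1)e_2+p(p-1)e_3,\ e_2+(p-1)e_3,\ e_3\bigr)=(n_1,n_2,n_3).\qedhere
\]
\end{proof}

\begin{remark}
The factors of $F$ are M\`ui's invariants \cite{Mu}.
Alternating a function of a flag is the standard construction behind the Steinberg idempotent, whose action on polynomial rings was studied by Mitchell and Priddy \cite{MP}.
The next proposition is a relative of the Koszul property of Steinberg modules proved by Miller, Nagpal and Patzt \cite{MNP}.
The link between these modules and multiple polylogarithms is developed by Charlton, Radchenko and Rudenko \cite{CRR}.
\end{remark}

\begin{proposition}\label{prop:basis}
The words $z_{\bk}$ with $\bk$ $p$-reduced form a basis of $T/I$.
\end{proposition}
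\begin{proof}
For each steep pair, choose a monic homogeneous $P_{n_1,n_2}\in W$ with leading monomial $x_1^{n_1}x_2^{n_2}$.
By Lemma~\ref{lem:leading} and Lemma~\ref{lem:existence}\eqref{item:two}, these elements form a basis of $W$.
We apply Bergman's diamond lemma \cite[Theorem~1.2]{Be}.
In our situation it says that the words containing no steep pair form a basis of $T/I$, provided that the following condition holds.
Whenever $(n_1,n_2)$ and $(n_2,n_3)$ are steep, the difference
\begin{equation}\label{eq:overlap}
P_{n_1,n_2}\otimes z_{n_3+1}-z_{n_1+1}\otimes P_{n_2,n_3}
\end{equation}
is a linear combination of elements $P_{a,b}\otimes z_k$ and $z_k\otimes P_{a,b}$ whose leading monomials are smaller than $x_1^{n_1}x_2^{n_2}x_3^{n_3}$.

Take the element $A$ given by Lemma~\ref{lem:existence}\eqref{item:three}, normalized to be monic.
The elements $P_{a,b}\otimes z_k$ form a basis of $W\otimes T_1$ and have distinct leading monomials.
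Hence $A-P_{n_1,n_2}\otimes z_{n_3+1}$ is a combination of those with smaller leading monomial.
The same argument in $T_1\otimes W$ applies to $A-z_{n_1+1}\otimes P_{n_2,n_3}$.
Subtracting the two expressions, we see that \eqref{eq:overlap} has the required form.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Proposition~\ref{prop:kernel}, the map $C$ induces an isomorphism from $T/I$ onto its image, preserving weight and depth.
The rows of $C_{N,r}$ are the coordinate vectors of the elements $C(z_{\bmm})$.
Proposition~\ref{prop:basis} therefore gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rank of an integer matrix is at least the rank of its reduction modulo $3$.
So the inequalities follow from \eqref{eq:motivic} and Theorem~\ref{thm:rank}.

Call a totally odd index a \emph{chain} if $k_i\geq3k_{i+1}$ for all $i$.
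A chain of depth $r$ is uniquely given by $k_r=3+2j_r$ and $k_i=3k_{i+1}+2j_i$ with $j_1,\dots,j_r\geq0$.
Its weight is $\sum_{i=1}^r\bigl(3^i+(3^i-1)j_i\bigr)$.
Thus the chains of depth $r$ have the generating series
\[
R_r(s)\coloneqq\prod_{i=1}^r\frac{s^{3^i}}{1-s^{3^i-1}}.
\]
Consider the ways of cutting a non-empty index into a $3$-reduced index followed by a chain, where either part may be empty.
There are either no such cuts or exactly two, and in the latter case the depths of the two chains differ by one.
Hence
\[
\Bigl(\sum_{N,r}a_3(N,r)s^Nt^r\Bigr)\Bigl(\sum_r(-t)^rR_r(s)\Bigr)=1,
\]
which is \eqref{eq:series}.

The function $H(s)\coloneqq\sum_r(-1)^rR_r(s)$ is holomorphic for $|s|<1$, and $H(0)=1$.
At $s_0=0.7703$, the sequence $(R_r(s_0))_{r\geq1}$ is decreasing, with $R_1(s_0)>1.124$ and $R_2(s_0)<0.123$.
Therefore
\[
H(s_0)\leq1-R_1(s_0)+R_2(s_0)<0,
\]
and $H$ has a zero between $0$ and $s_0$.
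The radius of convergence of the Taylor series of $1/H$ is thus less than $s_0$.
Since $1/s_0>1.298$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Every index with entries in $\{m,m+2,\dots,3m-2\}$ is $3$-reduced.
By Theorem~\ref{thm:rank}, the corresponding elements $C(z_{\bmm})$ are linearly independent modulo $3$, and hence over $\bQ$.
So the operators $w\mapsto z_k\circ w$, for $k$ in this set, freely generate an associative algebra over $\bQ$.
In particular, the elements $\overline{\sigma}_k$ which act by them satisfy no non-trivial Lie relation.
\end{proof}

\section{Another form of the result}
The results for the two primes can be combined into a single congruence which does not mention period polynomials.
Let $M_{N,r}$ be the integer matrix whose $(\bmm,\bk)$-entry is $c((m_r,\dots,m_1);\bk)$.
It is obtained from $C_{N,r}$ by permuting the rows, and it represents the map $C\rho$.

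\begin{proposition}
For all $N$ and $r$, we have $M_{N,r}^2\equiv M_{N,r}\pmod 6$.
\end{proposition}
\begin{proof}
Work over $\bF_p$ with $p\in\{2,3\}$.
For $u\in T$, Corollary~\ref{cor:reverse} gives $C\rho(u)-u\in I$.
By Proposition~\ref{prop:kernel} and $\rho(I)=I$, the map $C\rho$ kills $I$.
Hence $(C\rho)^2=C\rho$ modulo both primes.
\end{proof}

For example, with the indices ordered as $(3,9),(5,7),(7,5),(9,3)$, we have
\[
M_{12,2}=\begin{pmatrix}-27&-42&42&28\\-15&-14&15&15\\-6&0&1&6\\0&0&0&1\end{pmatrix}
\equiv\begin{pmatrix}3&0&0&4\\3&4&3&3\\0&0&1&0\\0&0&0&1\end{pmatrix}\pmod 6.
\]
The modulus $6$ is already visible in the first non-zero connector, $B_{z_5}=6x^2y^2$.
For $p\geq5$, this polynomial is not invariant under $\mathrm{GL}_2(\bF_p)$, and the proof of Lemma~\ref{lem:connector} does not apply.
Since Theorem~\ref{thm:rank} is exact, the gap between \eqref{eq:series} and \eqref{eq:conj} cannot be closed by reducing $C_{N,r}$ modulo $2$ or $3$ alone.

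\end{document}
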